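\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\T}{\mathrm{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DM}{\Delta\mathcal{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Martingale product estimators of arbitrary order and without bias]
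{Martingale product estimators of linear response: arbitrary order, sharp rates and removal of the bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martingale product estimators compute the linear response of a steady state from trajectories of the unperturbed dynamics. For splitting schemes of order $\alpha\in\{1,2\}$ for Langevin dynamics, and forcings depending on positions only, Plech\'a\v{c}, Stoltz and Wang bounded their bias by $C(h^\alpha+T^{-1/2})$, where $h$ is the timestep and $T$ the integration time. We construct explicit estimators for every weak order $\alpha$, for general diffusions and forcings. Their variance is bounded and their bias is $\mO(h^\alpha+T^{-1})$. Both exponents are sharp, and a burn-in makes the second term exponentially small. A windowed version has mean square error $\mO(h^{2\alpha}+T^{-1}\log T)$ along one trajectory, and we prove that no deterministic window removes the logarithm. Finally, for Langevin dynamics on a torus with an arbitrary smooth force field, we obtain an estimator with no bias at all, finite variance and finite expected cost. It has no tuning parameter and reaches an accuracy $\varepsilon$ at an expected cost $\mO(\varepsilon^{-2})$.
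\end{abstract}

\maketitle

\section{Introduction}

Let $\pi^\eta$ be the invariant probability measure of the ergodic diffusion
\begin{equation}\label{eq:dynamics}
dy_t^\eta=\big(b(y_t^\eta)+\eta F(y_t^\eta)\big)\,dt+\sigma(y_t^\eta)\,dW_t ,
\end{equation}
in which a forcing $F$ of small magnitude $\eta$ is added to the drift. This work is concerned with the Monte Carlo computation of the linear response
\begin{equation}\label{eq:response}
\Lin(f)=\frac{d}{d\eta}\Big|_{\eta=0}\pi^\eta(f)
\end{equation}
of an observable $f$, using simulations at $\eta=0$ only. The main application is Langevin dynamics, for which \eqref{eq:response} gives transport coefficients such as the mobility and the shear viscosity; see the reviews \cite{LS16,Review26}. Three errors have to be controlled: the bias due to the timestep $h$, the bias due to the finite integration time $T$, and the statistical error.

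When $\pi=\pi^0$ is known, \eqref{eq:response} can be written as an integrated correlation function by the Green--Kubo formula. The likelihood ratio method does not need this knowledge. It multiplies a centered time average of $f$ by a martingale obtained from the Girsanov theorem, and its variance is bounded in time \cite{GO19,WP19,PSW19}. Plech\'a\v{c}, Stoltz and Wang \cite{PSW} adapted the martingale to the numerical scheme, and called the result a \emph{martingale product} (MP) estimator. Their main result \cite[Theorems~4.1--4.3]{PSW} is
\begin{equation}\label{eq:PSW}
\big|\bE\,\mE_{h,N}-\Lin(f)\big|\leq C\Big(h^\alpha+\frac1{\sqrt T}\Big),\qquad \mathrm{Var}(\mE_{h,N})\leq C,\qquad T=Nh\geq1 .
\end{equation}
It is proved for splitting schemes of order $\alpha\in\{1,2\}$, applied to Langevin dynamics on a torus with a gradient force and a forcing $F(q)$. For other forcings their martingale involves the solution of an elliptic equation, which is not explicit in general, and for other diffusions the derivation is formal. Orders one and two are also those reported in the recent review \cite{Review26}.

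To reach a root mean square error $\varepsilon$ by averaging independent copies, \eqref{eq:PSW} requires $\mO(\varepsilon^{-9/2})$ timesteps. The Green--Kubo estimates of \cite[Section~5]{PSW} require $\mO(\varepsilon^{-5/2}|\log\varepsilon|^2)$ timesteps. For nondegenerate additive noise, Fang and Giles \cite{FG20} obtain $\mO(\varepsilon^{-2}|\log\varepsilon|^3)$ with a multilevel method, assuming uniform in time strong convergence and exponential convergence of the finite time sensitivities. Another line of work removes biases by randomization and coupling \cite{McL11,RG15,GR14,JOA20}. It has been applied to equilibrium averages of Langevin dynamics in \cite{RCJ22,CLPW23}. Wang and Rhee \cite{WR26} recently applied it to the derivative of the stationary mean of a given Markov chain. For a discretized diffusion, this leaves the timestep bias in place.

Our aim is to find how far each term in \eqref{eq:PSW} can be reduced. We obtain three results.
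\begin{itemize}
\item[(i)] For every $\alpha\geq1$, we give an explicit MP estimator which can be used with any scheme of weak order $\alpha$ that is ergodic uniformly in $h$. Its variance is bounded and its bias is at most
\[
C\Big(h^\alpha+\frac{\e^{-\lambda T_0}}{T}\Big),
\]
where $T_0\in[0,T/2]$ is a burn-in time (Theorems~\ref{thm:bias} and~\ref{thm:variance}). For $T_0=0$ both exponents are sharp. The result covers general diffusions and momentum dependent forcings. It also replaces $T^{-1/2}$ by $T^{-1}$ for the estimators of \cite{PSW} themselves.
\item[(ii)] If the martingale is restricted to a moving window, one trajectory gives a mean square error $\mO(h^{2\alpha}+T^{-1}\log T)$ (Theorem~\ref{thm:window}). The rate $T^{-1}\log T$ is optimal, in the minimax sense, among the estimators which are bilinear in the observable and the martingale increments (Theorem~\ref{thm:lower}).
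\item[(iii)] Outside this class, both the logarithm and the bias can be removed. For Langevin dynamics on a torus, with any smooth force field and any smooth forcing $F(q,p)$ whose derivatives grow at most polynomially, we construct a random variable with expectation exactly $\Lin(f)$, finite variance and finite expected cost (Theorem~\ref{thm:unbiased}). This gives the canonical Monte Carlo complexity $\mO(\varepsilon^{-2})$. No convexity is assumed, and neither $\pi$ nor the mixing rate has to be known.
\end{itemize}
These results concern rates of convergence. We do not track the dependence of the constants on the dimension, and we report no numerical experiments.

The paper is organized as follows. Section~\ref{sec:construction} defines the estimators for general diffusions. Section~\ref{sec:Langevin} checks our assumptions for Langevin dynamics. The bias and the variance are analyzed in Section~\ref{sec:bias}, and the mean square error along one trajectory in Section~\ref{sec:window}. Section~\ref{sec:unbiased} is devoted to the unbiased estimator. Two standard estimates are proved in Appendix~\ref{app:estimates}, and ergodic schemes of all orders are built in Appendix~\ref{app:schemes}.

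\section{Construction of martingale product estimators of arbitrary order}
\label{sec:construction}

We state our assumptions on the dynamics in Section~\ref{sec:dyn} and on its discretization in Section~\ref{sec:schemes}. The auxiliary martingales and the estimator are defined in Section~\ref{sec:weights}.

\subsection{Dynamics and forcings}\label{sec:dyn}

The state space is $\mY=\mathbb{T}^{d_1}\times\R^{d_2}$, with elements $y=(q,p)$; either factor may be absent. For integers $s\geq1$, set
\[
\Psi_s(y)=1+|p|^{2s},\qquad \|\phi\|_s=\sup_\mY|\phi|/\Psi_s .
\]
Let $\mS$ be the algebra of smooth functions such that each derivative, including the function itself, has a finite norm $\|\cdot\|_s$ for some $s$. With $S=\sigma\sigma^\T$, the generator of \eqref{eq:dynamics} at $\eta=0$ and its carr\'e du champ are
\[
\mL=b^\T\nabla+\tfrac12S:\nabla^2,\qquad
\Gamma(\phi,\psi)=\mL(\phi\psi)-\phi\mL\psi-\psi\mL\phi=\nabla\phi^\T S\nabla\psi .
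\]

\begin{assumption}\label{ass:dyn}
The entries of $b$ and $\sigma$ belong to $\mS$, and the unperturbed dynamics has an invariant probability measure $\pi$ which integrates every $\Psi_s$. For each $f\in\mS$, there is a unique $\widehat f\in\mS$ such that $-\mL\widehat f=f-\pi(f)$ and $\pi(\widehat f)=0$.
\end{assumption}

We consider forcings given by a finite sum
\begin{equation}\label{eq:forcing}
F=\sum_r a_r\,S\nabla g_r,\qquad a_r,g_r\in\mS .
\end{equation}
Every field $F=Su$ with components $u_i\in\mS$ has this form, and no equation has to be solved to find it. Indeed, one can take for $g_r$ the functions $p_i$, $\cos(2\pi q_i)$ and $\sin(2\pi q_i)$, since $2\pi\nabla q_i=\cos(2\pi q_i)\nabla\sin(2\pi q_i)-\sin(2\pi q_i)\nabla\cos(2\pi q_i)$.

When the moments of $\pi^\eta$ are bounded for small $\eta$, its invariance gives $\pi^\eta(f)-\pi(f)=\eta\,\pi^\eta(F^\T\nabla\widehat f)$. Using this identity a second time, with $F^\T\nabla\widehat f$ in place of $f$, shows that \eqref{eq:response} equals
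\begin{equation}\label{eq:Lin}
\Lin(f)=\pi\big(F^\T\nabla\widehat f\big)=\sum_r\pi\big(a_r\Gamma(\widehat f,g_r)\big).
\end{equation}
We take \eqref{eq:Lin} as the definition of $\Lin(f)$.

\subsection{Numerical schemes}\label{sec:schemes}

A scheme is a Markov chain $y^{n+1}=y^n+\Phi_h(y^n;G^n)$, driven by independent and identically distributed variables $G^n$. The timestep $h$ ranges over a subset of $(0,1]$ which accumulates at $0$. We write $P_h$ for the transition operator, and $\mF^n$ for the $\sigma$-field generated by $y^0,G^0,\dots,G^{n-1}$. The law of $y^0$ is fixed and integrates every $\Psi_s$; the notation $\bE^y$ means that $y^0=y$. A family of functions $\phi_h$ is $\mO(h^k)$ if $\|\phi_h\|_s\leq Ch^k$ for some $s,C$ and all small $h$.

\begin{assumption}\label{ass:scheme}
The scheme has weak order $\alpha\geq1$: for every $\phi\in\mS$,
\begin{equation}\label{eq:order}
P_h\phi=\sum_{l=0}^\alpha\frac{h^l}{l!}\mL^l\phi+\mO(h^{\alpha+1}).
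\end{equation}
Moreover, for every $s$ there are $C,\lambda,h^*>0$ such that, for $h\leq h^*$, the chain has an invariant probability measure $\pi_h$ with $\pi_h(\Psi_s)\leq C$, and, for all measurable $\phi$ and all $n\geq0$,
\begin{equation}\label{eq:ergodic}
\|P_h^n\phi-\pi_h(\phi)\|_s\leq C\e^{-\lambda nh}\|\phi\|_s .
\end{equation}
\end{assumption}

In particular,
\begin{equation}\label{eq:moments}
P_h^n\Psi_s\leq C\Psi_s\qquad\text{for all }n\geq0 .
\end{equation}
We assume no regularity of $P_h\phi$, and no expansion beyond order $\alpha$. In what follows, the positive constants $C,c,\lambda,h^*$ and the integers $s,s'$ may change from one occurrence to the next. They never depend on $h$ or on time indices.

\subsection{Discrete auxiliary martingales}\label{sec:weights}

Following \cite{PSW}, the building blocks are the martingale increments
\[
\DM_n(\phi)=\phi(y^{n+1})-P_h\phi(y^n).
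\]
If $P_h\phi$ is not available, one may use $\DM_n(\phi)=\phi(y^{n+1})-\phi(\widetilde y^{\,n+1})$ instead, where $\widetilde y^{\,n+1}$ is a second, independent step from $y^n$, whose randomness is included in $G^n$. In both cases
\begin{equation}\label{eq:bracket}
\bE\big\{\psi(y^{n+1})\DM_n(\phi)\,\big|\,\mF^n\big\}=h\,\Gamma_h(\psi,\phi)(y^n),\qquad
\Gamma_h(\psi,\phi)=\frac{P_h(\psi\phi)-P_h\psi\,P_h\phi}{h}.
\end{equation}

Consider the entire function $\Theta(x,x')=(\e^x-\e^{x'})/(x-x')$. Since $\Theta(0,0)=1$, we can define rational numbers $c_{ijk}$ by
\begin{equation}\label{eq:c}
\sum_{i,j,k\geq0}c_{ijk}u^iv^jw^k=\frac{\Theta(u,0)}{\Theta(\log(1+v),u+w)}
=1-\frac{v+w}2+\frac{v^2+vw}3+\frac{w^2+uv-uw}{12}+\dots
\end{equation}
They depend neither on the dynamics nor on the scheme. With the convention $y^n=y^0$ for $n<0$, let
\[
D^j_na=\sum_{l=0}^j\binom jl(-1)^{j-l}a(y^{n-l}).
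\]
For $0\leq i<\alpha$, set $f_i=\mL^if$ and
\begin{equation}\label{eq:z}
z_i^N=\sum_{n=0}^{N-1}\ \sum_{j+k<\alpha-i}c_{ijk}\,h^k\sum_r(D^j_na_r)\,\DM_n(\mL^kg_r).
\end{equation}
The MP estimator of order $\alpha$, with a burn-in of $N_0\leq N/2$ steps, is
\begin{equation}\label{eq:MP}
\mE^{\mathrm{MP}\alpha}_{h,N}(f)=\sum_{i=0}^{\alpha-1}h^i\bigg(\frac1{N-N_0}\sum_{n=N_0}^{N-1}f_i(y^n)-\pi_h(f_i)\bigg)z_i^N .
\end{equation}
The burn-in applies to the time averages only: the martingales start at time $0$.

\begin{example}[Low orders]\label{ex:low}
For $\alpha=2$ one has $z_1=0$, and
\[
z_0^{n+1}-z_0^n=\sum_r\Big[\frac{3a_r(y^n)-a_r(y^{n-1})}2\,\DM_n(g_r)-\frac h2a_r(y^n)\DM_n(\mL g_r)\Big].
\]
If $F=S\nabla g$, this is $\DM_n(g-h\mL g/2)$, the second order weight of \cite{PSW}. For the same forcing and $\alpha=3$, the increments of $z_0$ and $z_1$ are $\DM_n(g-h\mL g/2+h^2\mL^2g/12)$ and $-h\DM_n(\mL g)/12$, while $z_2=0$. Thus \eqref{eq:MP} contains more than one product from order three on.
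\end{example}

Much of the analysis uses only the following property. We call $z^n=\sum_{0\leq m<n}\xi^m$ an \emph{admissible weight} if $\xi^m=\Xi_h(y^{m-\alpha},\dots,y^m;G^m)$, where, for all $x_0,\dots,x_\alpha\in\mY$,
\begin{equation}\label{eq:admissible}
\bE\,\Xi_h(x_0,\dots,x_\alpha;G^0)=0,\qquad
\|\Xi_h(x_0,\dots,x_\alpha;G^0)\|_{L^4}\leq C\sqrt h\sum_l\Psi_s(x_l).
\end{equation}
In particular $z^n=0$ for $n\leq0$. The weights \eqref{eq:z} are admissible. Indeed, for $\phi\in\mS$, expanding the fourth power and applying \eqref{eq:order} to $\phi,\dots,\phi^4$ gives
\[
\bE^y\big\{(\phi(y^1)-\phi(y))^4\big\}=h\,\mL\big[(\phi-\phi(y))^4\big](y)+\mO(h^2)=\mO(h^2).
\]

\section{Numerical schemes for Langevin dynamics}\label{sec:Langevin}

Section~\ref{sec:EE} introduces Langevin dynamics and the exponential Euler scheme. Section~\ref{sec:coupling} describes a coupling of this scheme which can be simulated, and which will be part of the algorithm of Section~\ref{sec:unbiased}. We use it in Section~\ref{sec:check} to verify Assumptions~\ref{ass:dyn} and~\ref{ass:scheme}.

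\subsection{Langevin dynamics and the exponential Euler scheme}\label{sec:EE}

On $\mY=\mathbb{T}^D\times\R^D$, consider
\begin{equation}\label{eq:Langevin}
dq_t=M^{-1}p_t\,dt,\qquad dp_t=B(q_t)\,dt-\gamma M^{-1}p_t\,dt+\sigma_0\,dW_t,\qquad\sigma_0=\sqrt{2\gamma/\beta}.
\end{equation}
Here $M$ is symmetric positive definite, $\gamma,\beta>0$, and $B\in C^\infty(\mathbb{T}^D,\R^D)$ need not be a gradient. The perturbation adds $\eta F(q,p)$ to the force $B$, where $F:\mY\to\R^D$ has components in $\mS$. This is \eqref{eq:forcing} with $a_r=F_r/\sigma_0^2$ and $g_r=p_r$. If $F$ depends on $q$ only, one can also take the single pair $a=1$, $g=p^\T F(q)/\sigma_0^2$, as in \cite{PSW}.

We lift positions to $\R^D$ when convenient. Define $A(q,p)=(M^{-1}p,-\gamma M^{-1}p)$ and $\iota v=(0,v)$. For $h\in\{1,1/2,1/4,\dots\}$, let $\lfloor t\rfloor_h=h\lfloor t/h\rfloor$, and let $\lfloor t\rfloor_0=t$. The equation
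\begin{equation}\label{eq:frozen}
dy_t=Ay_t\,dt+\iota\big(B(q_{\lfloor t\rfloor_h})\,dt+\sigma_0\,dW_t\big)
\end{equation}
is \eqref{eq:Langevin} when $h=0$. For $h>0$, the values $y^n=y_{nh}$ form the exponential Euler scheme \cite{EB80}:
\begin{equation}\label{eq:EE}
y^{n+1}=\e^{hA}y^n+\int_0^h\e^{tA}\iota B(q^n)\,dt+G_h^n,\qquad
G_h^n=\sigma_0\int_0^h\e^{(h-t)A}\iota\,dW_{nh+t}.
\end{equation}
The Gaussian vector $G_h^n=(G_q,G_p)$ has an explicit covariance matrix $\Sigma_h$, with eigenvalues between $ch^3$ and $Ch$, and $G_q$ is of order $h^{3/2}$. Since $\e^{tA}$ conserves $p+\gamma q$, the Brownian increment is a function of $G_h^n$:
\begin{equation}\label{eq:DW}
\Delta W^n=W_{(n+1)h}-W_{nh}=\sigma_0^{-1}(G_p+\gamma G_q).
\end{equation}
All moment bounds will follow from the formula
\begin{equation}\label{eq:p}
p_t=\e^{-\gamma tM^{-1}}p_0+\int_0^t\e^{-\gamma(t-r)M^{-1}}B(q_{\lfloor r\rfloor_h})\,dr+\sigma_0\int_0^t\e^{-\gamma(t-r)M^{-1}}dW_r .
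\end{equation}
The first integral is bounded, and the second is a centered Gaussian vector with bounded covariance, uniformly in $t$, $h$ and $y_0$.

\subsection{A coupling of two trajectories}\label{sec:coupling}

The next lemma combines a deterministic shift of the trajectory, as in \cite{GW12}, with the rejection sampler for maximal couplings used in \cite{JOA20}. Costs are counted in timesteps.

\begin{lemma}\label{lem:coupling}
Let $h\in\{0\}\cup\{1,1/2,1/4,\dots\}$. Two solutions of \eqref{eq:frozen} started from $y$ and $y'$ can be coupled, in a Markovian way over the intervals $[k,k+1]$, so that they stay together once they meet at an integer time, and so that, for every $s$ and every integer $k\geq0$,
\begin{equation}\label{eq:coupling}
\bE\big\{\mathbf 1_{y_k\neq y_k'}\big(\Psi_s(y_k)+\Psi_s(y_k')\big)\big\}\leq C\e^{-\lambda k}\big(\Psi_s(y)+\Psi_s(y')\big).
\end{equation}
For $h>0$, the coupled chains \eqref{eq:EE} can be simulated at an expected cost at most $C/h$ per unit time.
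\end{lemma}

\begin{proof}
We describe the coupling on $[0,1]$. Lift $q$ and $q'$ to $[0,1)^D$. Let $\delta=(\delta_q,M\dot\delta_q)$, where $\delta_q$ is the cubic polynomial for which $\delta(0)=y'-y$ and $\delta(1)=0$. If $y_t$ solves \eqref{eq:frozen} from $y$, then $y_t+\delta(t)$ solves it from $y'$ with $dW_t$ replaced by $dW_t+u_t\,dt$, where
\[
\sigma_0u_t=M\ddot\delta_q(t)+\gamma\dot\delta_q(t)+B(q_{\lfloor t\rfloor_h})-B\big(q_{\lfloor t\rfloor_h}+\delta_q(\lfloor t\rfloor_h)\big).
\]
This process is adapted, and bounded by $\bar u=C(1+|p|+|p'|)$. By the Girsanov theorem, for any integrable path functional $H$,
\begin{equation}\label{eq:shift}
\bE^{y'}\{H(y_\cdot)\}=\bE^y\{H(y_\cdot+\delta)R\},\qquad R=\exp\Big(-\int_0^1u_t^\T dW_t-\frac12\int_0^1|u_t|^2dt\Big).
\end{equation}
Let $\nu$ be the law of $y_\cdot+\delta$ when $y_0=y$, and $\nu'$ the law of $y_\cdot$ when $y_0=y'$. Both paths are recorded at the times $h,2h,\dots,1$, or at time $1$ only if $h=0$. For every measurable set $E$, \eqref{eq:shift} and Jensen's inequality give
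\[
\nu(E)+\nu'(E^c)\geq\bE\min(1,R)\geq\e^{-\bE|\log R|}\geq\e^{-\bar u-\bar u^2/2}.
\]
Hence a maximal coupling $(X,X')$ of $\nu$ and $\nu'$ satisfies $X=X'$ with probability at least $\e^{-\bar u-\bar u^2/2}$, and with probability one if $y=y'$. We take $X-\delta$ and $X'$ as the two trajectories. They meet at time $1$ when $X=X'$. Moreover, \eqref{eq:p} gives $\|p_1\|_{L^{2s}}\leq\e^{-c}|p_0|+C$, so that $\bE^y\Psi_s(y_1)\leq\theta\Psi_s(y)+C$ with $\theta<1$ independent of $h$. Lemma~\ref{lem:Harris} then yields \eqref{eq:coupling}.

For $h>0$, the densities of $\nu$ and $\nu'$ are explicit products of $1/h$ Gaussian densities. Draw $X\sim\nu$, and set $X'=X$ with probability $\min(1,\nu'(X)/\nu(X))$. Otherwise, draw $X'\sim\nu'$ repeatedly, accepting each draw with probability $(1-\nu(X')/\nu'(X'))_+$. This is a maximal coupling. The probability of entering the loop equals the probability of leaving it at each attempt, so at most two paths are drawn on average.
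\end{proof}

\subsection{Verification of the assumptions}\label{sec:check}

For $B=-\nabla V$, Assumption~\ref{ass:dyn} is known \cite{Talay02,Kopec15}, and the splitting schemes of orders $\alpha=1,2$ considered in \cite{PSW} satisfy Assumption~\ref{ass:scheme} by \cite{LMS16,DEMS}; see \cite[Theorem~3.2 and Section~3.3]{PSW}. The next two statements cover general forces and all orders.

\begin{proposition}\label{prop:Langevin}
The dynamics \eqref{eq:Langevin} satisfies Assumption~\ref{ass:dyn}, and the scheme \eqref{eq:EE} satisfies Assumption~\ref{ass:scheme} with $\alpha=1$.
\end{proposition}

\begin{proof}
Applying It\^o's formula twice to \eqref{eq:frozen} on $[0,h]$ gives \eqref{eq:order}. Lemma~\ref{lem:Harris}, whose hypotheses were checked above, gives \eqref{eq:ergodic} at integer times, and \eqref{eq:p} extends it to all times. This also holds for $h=0$. Hence, for $f\in\mS$ with $\pi(f)=0$, the function $\widehat f=\int_0^\infty\e^{r\mL}f\,dr$ has a finite norm $\|\cdot\|_s$, and
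\begin{equation}\label{eq:fhat}
\widehat f=\int_0^t\e^{r\mL}f\,dr+\e^{t\mL}\widehat f .
\end{equation}
Take $t=1$. The noise is additive and the derivatives of the drift are bounded, so the flow has bounded derivatives of all orders on $[0,1]$. The first term is therefore in $\mS$. For the second one, \eqref{eq:shift} gives $\e^{\mL}\widehat f(y')=\bE^y\{\widehat f(y_1)R\}$, whatever the lifts of $y$ and $y'$. For $|y'-y|\leq1$, the process $u$ and its derivatives in $y'$ are bounded uniformly in $y$, so the derivatives of $R$ in $y'$ are bounded in $L^2$. Thus $|\partial^k\e^\mL\widehat f(y)|\leq C_k(\bE^y\widehat f(y_1)^2)^{1/2}\leq C\Psi_s(y)$, and $\widehat f\in\mS$. Differentiating \eqref{eq:fhat} at $t=0$ gives the Poisson equation. Uniqueness follows from ergodicity.
\end{proof}

\begin{proposition}\label{prop:allorders}
For every $\alpha\geq1$, there is a scheme for \eqref{eq:Langevin} which satisfies Assumption~\ref{ass:scheme}. One step uses finitely many derivatives of $B$ at the current position, and at most three Gaussian vectors on average.
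\end{proposition}

The proof is given in Appendix~\ref{app:schemes}.

\section{Bias and variance of martingale product estimators}\label{sec:bias}

Assumptions~\ref{ass:dyn} and~\ref{ass:scheme} are in force in this section and the next one, and $h\leq h^*$. We study the correlation between an observable and a weight in Section~\ref{sec:decay}. The bias is estimated in Section~\ref{sec:biasproof}, and the variance in Section~\ref{sec:variance}.

\subsection{Correlation between observables and weights}\label{sec:decay}

The term $T^{-1/2}$ in \eqref{eq:PSW} comes from bounding $\bE\{\phi(y^N)z^N\}$ by $C\sqrt T$. This correlation is in fact bounded, even when $\phi$ is only measurable.

\begin{proposition}\label{prop:key}
Let $z$ be an admissible weight and fix $s$. For all $\phi$ with $\|\phi\|_s\leq1$ and all $0\leq m\leq n$,
\begin{equation}\label{eq:key1}
\big|\bE\{\phi(y^n)z^m\}\big|\leq C\e^{-\lambda(n-m)h}.
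\end{equation}
Moreover, the limit $J_h(\phi,z)=\lim_{n\to\infty}\bE\{\phi(y^n)z^n\}$ exists, and
\begin{equation}\label{eq:key2}
\big|\bE\{\phi(y^n)z^n\}-J_h(\phi,z)\big|\leq C\e^{-\lambda nh}.
\end{equation}
\end{proposition}

\begin{proof}
Let $K=\lceil1/h\rceil$ and $m_l=\max(m-lK,0)$. The increment $z^{m_l}-z^{m_{l+1}}$ is centered and $\mF^{m_l}$-measurable, and it is bounded in $L^2$ by Lemma~\ref{lem:moments}. By \eqref{eq:ergodic}, \eqref{eq:moments} and the Cauchy--Schwarz inequality,
\[
\big|\bE\{\phi(y^n)(z^{m_l}-z^{m_{l+1}})\}\big|
=\big|\bE\big\{\big(P_h^{n-m_l}\phi-\pi_h(\phi)\big)(y^{m_l})\,(z^{m_l}-z^{m_{l+1}})\big\}\big|\leq C\e^{-\lambda(n-m_l)h}.
\]
When $m_l>0$, we have $(n-m_l)h\geq(n-m)h+l$. Summing over these values of $l$ gives \eqref{eq:key1}.

Next, let $n'\geq n\geq2\alpha$ and $L=\lfloor n/2\rfloor$. By the Markov property,
\[
\bE\{\phi(y^{n'})(z^{n'}-z^{n'-L})\}=\bE\,\psi(y^{n'-L-\alpha}),\qquad
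\psi(y)=\bE^y\{\phi(y^{L+\alpha})(z^{L+\alpha}-z^\alpha)\}.
\]
The function $\psi$ does not depend on $n'$, and $\|\psi\|_{s'}\leq C\sqrt{Lh}$ by Lemma~\ref{lem:moments}. From \eqref{eq:key1} and \eqref{eq:ergodic},
\[
\big|\bE\{\phi(y^{n'})z^{n'}\}-\pi_h(\psi)\big|\leq C\e^{-\lambda Lh}+C\sqrt{Lh}\,\e^{-\lambda(n'-L-\alpha)h}\leq C\e^{-\lambda nh/3}.
\]
The sequence $\bE\{\phi(y^n)z^n\}$ is therefore Cauchy, and \eqref{eq:key2} holds for $n\geq2\alpha$. For $n<2\alpha$, it follows from \eqref{eq:key1}.
\end{proof}

\subsection{Bias at arbitrary order}\label{sec:biasproof}

\begin{theorem}[Bias of MP estimators of order $\alpha$]\label{thm:bias}
Suppose that Assumptions~\ref{ass:dyn} and~\ref{ass:scheme} hold for some $\alpha\geq1$. Let $F$ be of the form \eqref{eq:forcing} and let $f\in\mS$. There are $C,\lambda,h^*>0$ such that, for all $h\leq h^*$ and $n\geq0$,
\begin{equation}\label{eq:pointwise}
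\bigg|\sum_{i=0}^{\alpha-1}h^i\,\bE\{f_i(y^n)z_i^n\}-\Lin(f)\bigg|\leq C\big(h^\alpha+\e^{-\lambda nh}\big).
\end{equation}
Consequently, for all $N\geq1$ and $0\leq N_0\leq N/2$,
\begin{equation}\label{eq:bias}
\Big|\bE\,\mE^{\mathrm{MP}\alpha}_{h,N}(f)-\Lin(f)\Big|\leq C\bigg(h^\alpha+\frac{\e^{-\lambda N_0h}}{Nh}\bigg).
\end{equation}
\end{theorem}

\begin{proof}
Since $z_i$ is a centered martingale, $\bE\{(f_i(y^n)-\pi_h(f_i))z_i^N\}=\bE\{f_i(y^n)z_i^n\}$ for $n\leq N$. So \eqref{eq:bias} follows by averaging \eqref{eq:pointwise} over $N_0\leq n<N$. By \eqref{eq:key2}, it remains to prove that
\[
\mathcal J_h:=\sum_{i<\alpha}h^iJ_h(f_i,z_i)=\Lin(f)+\mO(h^\alpha).
\]
By linearity, we may assume that \eqref{eq:forcing} has a single term, $F=aS\nabla g$.

\smallskip\noindent\emph{Step 1: approximate solutions of the discrete Poisson equation.}
We use such solutions in the spirit of \cite{MST10,PSW}. Write $1/\Theta(u,0)=u/(\e^u-1)=\sum_l\mathfrak b_lu^l$, and set
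\[
\widetilde f_i=\sum_{l<\alpha}\mathfrak b_lh^l\mL^{l+i}\widehat f .
\]
By \eqref{eq:order}, the operator $(P_h-I)/h$ acts on each element of $\mS$ as $\mL\sum_{l<\alpha}(h\mL)^l/(l+1)!$, up to $\mO(h^\alpha)$. The last sum is the Taylor polynomial of $\Theta(h\mL,0)$. Hence
\begin{equation}\label{eq:approx}
\frac{I-P_h}h\widetilde f_i=-\mL^{i+1}\widehat f+\mO(h^\alpha)=f_i-\mathbf 1_{i=0}\,\pi(f)+\mO(h^\alpha).
\end{equation}
Integrating the case $i=0$ against $\pi_h$, for an arbitrary observable, we obtain
\begin{equation}\label{eq:invariant}
\pi_h(\phi)=\pi(\phi)+\mO(h^\alpha)\qquad\text{for every }\phi\in\mS .
\end{equation}

\smallskip\noindent\emph{Step 2: reduction to a stationary average.}
Evaluate \eqref{eq:approx} at $y^n$, multiply by $z_i^n$ and take expectations. The constant contributes nothing. By \eqref{eq:key1}, the remainder contributes $\mO(h^\alpha)$ uniformly in $n$. With $e_n=\bE\{\widetilde f_i(y^n)z_i^n\}$, this gives
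\[
\bE\{f_i(y^n)z_i^n\}=\frac{e_n-e_{n+1}}h+\frac1h\bE\big\{\widetilde f_i(y^{n+1})(z_i^{n+1}-z_i^n)\big\}+\mO(h^\alpha).
\]
Let $n\to\infty$ at fixed $h$. The first term on the right tends to zero by \eqref{eq:key2}. For the second one we use \eqref{eq:bracket}. If $\|\psi\|_s<\infty$, then $\bE\{a(y^{n-l})\psi(y^n)\}\to\pi_h(aP_h^l\psi)$, and therefore $\bE\{(D_n^ja)\psi(y^n)\}\to\pi_h(a(P_h-I)^j\psi)$. We obtain
\begin{equation}\label{eq:Upsilon}
\mathcal J_h=\pi_h(a\Upsilon_h)+\mO(h^\alpha),\qquad
\Upsilon_h=\sum_{i+j+k<\alpha}c_{ijk}\,h^{i+k}(P_h-I)^j\,\Gamma_h(\widetilde f_i,\mL^kg).
\end{equation}

\smallskip\noindent\emph{Step 3: expansion of $\Upsilon_h$.}
For $\phi,\psi\in\mS$, define a linear map on polynomials in three commuting variables by $\langle x^lu^mw^n\rangle=\mL^l(\mL^m\phi\,\mL^n\psi)$. The definition of $\Gamma$ reads
\[
\langle(x-u-w)\,x^lu^mw^n\rangle=\mL^l\,\Gamma(\mL^m\phi,\mL^n\psi).
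\]
Applying \eqref{eq:order} to $\phi$, $\psi$ and $\phi\psi$ gives
\begin{equation}\label{eq:Gammah}
\Gamma_h(\phi,\psi)=\sum_{l=1}^\alpha\frac{h^{l-1}}{l!}\big\langle x^l-(u+w)^l\big\rangle+\mO(h^\alpha).
\end{equation}
Moreover, $(x^l-(u+w)^l)/l!$ is the product of $x-u-w$ and of the homogeneous part of degree $l-1$ of $\Theta(x,u+w)$.

To a formal power series $\theta=\sum\theta_{lmn}x^lu^mw^n$, associate the function
\[
[\theta]=\sum_{l+m+n<\alpha}\theta_{lmn}\,h^{l+m+n}\mL^l\,\Gamma(\mL^m\widehat f,\mL^ng).
\]
With this notation, \eqref{eq:Gammah} shows that $h^{m+k}\Gamma_h(\mL^m\widehat f,\mL^kg)=[u^mw^k\Theta(x,u+w)]+\mO(h^\alpha)$. By the definition of $\widetilde f_i$,
\[
h^{i+k}\Gamma_h(\widetilde f_i,\mL^kg)=\bigg[u^iw^k\frac{\Theta(x,u+w)}{\Theta(u,0)}\bigg]+\mO(h^\alpha).
\]
Since $[\theta]$ is a polynomial in $h$ with coefficients in $\mS$, \eqref{eq:order} also gives $(P_h-I)[\theta]=[(\e^x-1)\theta]+\mO(h^\alpha)$. By \eqref{eq:moments}, $P_h-I$ maps remainders $\mO(h^\alpha)$ to remainders of the same order. Therefore
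\[
\Upsilon_h=\bigg[\frac{\Theta(x,u+w)}{\Theta(u,0)}\sum_{i+j+k<\alpha}c_{ijk}u^i(\e^x-1)^jw^k\bigg]+\mO(h^\alpha).
\]
By \eqref{eq:c} with $v=\e^x-1$, the series in brackets equals $1$ up to terms of degree at least $\alpha$. Thus $\Upsilon_h=\Gamma(\widehat f,g)+\mO(h^\alpha)$. We conclude with \eqref{eq:Upsilon}, \eqref{eq:invariant} and \eqref{eq:Lin}.
\end{proof}

\begin{remark}
By Example~\ref{ex:low}, the theorem applies to the second order estimator of \cite{PSW}. More generally, by \eqref{eq:key2}, the expectation of the product of a centered time average and of any admissible weight is within $C/T$ of its limit as $T\to\infty$. So $T^{-1/2}$ can be replaced by $T^{-1}$ in \eqref{eq:PSW} for the explicit Gaussian weights of \cite[Section~4]{PSW} as well.
\end{remark}

The following example shows that neither exponent can be improved. It is used again in Section~\ref{sec:lower}.

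\begin{example}[Free particle]\label{ex:free}
In \eqref{eq:Langevin}, take $D=2$, $M=\mathrm{Id}$, $\beta=1$, $B=0$ and $p^0=0$. Let $F=(1,0)^\T$, $a=1$, $g=p_1/(2\gamma)$ and $f=p_1+p_2$, so that $\Lin(f)=1/\gamma$. The scheme \eqref{eq:EE} is exact, hence of every order. For this scheme, as for splitting schemes,
\[
p^{n+1}=\rho p^n+\sqrt{1-\rho^2}\,X^n,\qquad\rho=\e^{-\gamma h},
\]
with independent standard Gaussian vectors $X^n$. We use the first form of $\DM_n$, so that $\DM_n(g)=\sqrt{1-\rho^2}\,X_1^n/(2\gamma)$. Since $\mL f=-\gamma f$ and $\mL g=-\gamma g$, the corrections in \eqref{eq:MP} multiply the first order estimator by $\chi(\gamma h)$, where $\chi(t)=\sum_{i+k<\alpha}c_{i0k}(-t)^{i+k}$ and $\chi(0)=1$. For $N_0=0$,
\[
\bE\,\mE^{\mathrm{MP}\alpha}_{h,N}(f)=\chi(\gamma h)\frac{1+\rho}{2\gamma}\bigg(1-\frac{1-\rho^N}{N(1-\rho)}\bigg)
\xrightarrow[h\to0,\ Nh\to T]{}\frac1\gamma-\frac{1-\e^{-\gamma T}}{\gamma^2T}.
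\]
Thus the rate $1/T$ is attained. If the variance of the noise in the scheme is multiplied by $1+h^\alpha$, Assumption~\ref{ass:scheme} still holds, and the estimator is multiplied by $1+h^\alpha$. For at least one of the two schemes, the bias at $N=\infty$ is therefore not $o(h^\alpha)$.
\end{example}

\subsection{Variance analysis}\label{sec:variance}

\begin{theorem}[Variance of MP estimators of order $\alpha$]\label{thm:variance}
In the setting of Theorem~\ref{thm:bias}, $\bE\{\mE^{\mathrm{MP}\alpha}_{h,N}(f)^2\}\leq C$ whenever $Nh\geq1$ and $N_0\leq N/2$. This bound and \eqref{eq:bias} remain true if each $\pi_h(f_i)$ is replaced by the average of $f_i$ over an independent trajectory of $N$ steps.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:moments}, the two factors of each product in \eqref{eq:MP} are bounded in $L^4$ by $C(Nh)^{-1/2}$ and $C(Nh)^{1/2}$. H\"older's inequality gives the first claim. The error made on $\pi_h(f_i)$ is also bounded in $L^4$ by $C(Nh)^{-1/2}$. It is independent of the centered variable $z_i^N$, so it does not change the expectation.
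\end{proof}

With $N_0=\lfloor N/2\rfloor$, the estimator thus has a bounded variance together with an exponentially small finite time bias. In \cite{PSW}, the second property is obtained only for Green--Kubo estimators started from $\pi_h$, with a variance bound which grows linearly in time.

\section{Mean square error along one trajectory}\label{sec:window}

The estimator \eqref{eq:MP} has to be averaged over many trajectories, since its variance does not tend to zero. We show in Section~\ref{sec:upper} that one trajectory suffices if old increments of the weights are discarded, and in Section~\ref{sec:lower} that the resulting rate is optimal. Truncating a likelihood ratio weight is a known device, see for instance \cite{Ni24}. What we need here is an error bound uniform in $h$.

\subsection{Windowed estimators}\label{sec:upper}

For a window of $L$ steps, define
\begin{equation}\label{eq:W}
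\mathcal W^\alpha_{h,N,L}(f)=\sum_{i=0}^{\alpha-1}\frac{h^i}N\sum_{n=0}^{N-1}\big(f_i(y^n)-\bar f_i\big)\big(z_i^n-z_i^{n-L}\big),\qquad\bar f_i=\frac1N\sum_{n=0}^{N-1}f_i(y^n).
\end{equation}
The centering is empirical and uses the same trajectory.

\begin{theorem}[Mean square error of windowed MP estimators]\label{thm:window}
In the setting of Theorem~\ref{thm:bias}, let $T=Nh$ and $\tau=Lh$ satisfy $1\leq\tau\leq T$. Then
\[
\bE\Big\{\big|\mathcal W^\alpha_{h,N,L}(f)-\Lin(f)\big|^2\Big\}\leq C\Big(h^{2\alpha}+\e^{-2\lambda\tau}+\frac\tau T\Big).
\]
For large $T$ and $L=\lceil(2\lambda h)^{-1}\log T\rceil$, the right hand side is at most $C(h^{2\alpha}+T^{-1}\log T)$.
\end{theorem}

\begin{proof}
Fix $i$, and write $\phi=f_i-\pi_h(f_i)$ and $Z^n=z_i^n-z_i^{n-L}$. The average $N^{-1}\sum_nZ^n$ is a combination of the increments of $z_i$ with deterministic coefficients in $[0,\tau/T]$. By Lemma~\ref{lem:moments}, its $L^4$ norm is at most $C\tau/\sqrt T$, and $\|\bar f_i-\pi_h(f_i)\|_{L^4}\leq C/\sqrt T$. Replacing $\bar f_i$ by $\pi_h(f_i)$ therefore changes \eqref{eq:W} by at most $C\tau/T$ in $L^2$. After this replacement, the bias is at most $C(h^\alpha+T^{-1}+\e^{-\lambda\tau})$, by \eqref{eq:pointwise} and \eqref{eq:key1}. It remains to show that
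\begin{equation}\label{eq:varW}
\mathrm{Var}\bigg(h\sum_{n=0}^{N-1}\phi(y^n)Z^n\bigg)\leq CT\tau .
\end{equation}

Let $K=\lceil1/h\rceil$ and $n_l=\min(lK,N)$. There are at most $2T$ nonempty blocks $[n_l,n_{l+1})$, and $l$ runs over them. With $\widehat\phi_h$ and $d_l=d_{n_l,n_{l+1}}$ as in Lemma~\ref{lem:moments}, a summation by parts gives
\[
h\sum_{n=0}^{N-1}\phi(y^n)Z^n=\sum_lZ^{n_l}d_l-\widehat\phi_h(y^N)Z^N+\sum_lV_l,
\]
where
\[
V_l=h\sum_{n_l\leq n<n_{l+1}}\phi(y^n)(Z^n-Z^{n_l})+\widehat\phi_h(y^{n_{l+1}})(Z^{n_{l+1}}-Z^{n_l}).
\]
We have $\|Z^n\|_{L^4}\leq C\sqrt\tau$ and $\|d_l\|_{L^4}\leq C$. The terms $Z^{n_l}d_l$ are martingale differences, so their sum has a second moment at most $CT\tau$. The boundary term has a second moment at most $C\tau$.

For $n_l\leq n\leq n_{l+1}$, the variable $Z^n-Z^{n_l}$ is the difference of two increments of $z_i$ over at most $K$ steps. Hence $\|V_l\|_{L^2}\leq C$. Set $m_l=n_l-L-\alpha$. If $m_l\geq0$, the Markov property and the same bound give $\bE\{V_l\,|\,\mF^{m_l}\}=v_l(y^{m_l})$ with $\|v_l\|_{s'}\leq C$. Since $V_k$ is $\mF^{n_{k+1}}$-measurable, \eqref{eq:ergodic} implies that
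\[
|\mathrm{Cov}(V_k,V_l)|\leq C\e^{-\lambda(m_l-n_{k+1})h}\qquad\text{when }m_l\geq n_{k+1}.
\]
For each $k$, these bounds have a bounded sum, and at most $C\tau$ indices $l\geq k$ are not covered by them. So $\mathrm{Var}(\sum_lV_l)\leq CT\tau$, which proves \eqref{eq:varW}.
\end{proof}

\subsection{Optimality of the rate}\label{sec:lower}

In Example~\ref{ex:free}, both \eqref{eq:MP} and \eqref{eq:W} have the form
\begin{equation}\label{eq:bilinear}
\mathcal B_\gamma=\chi(\gamma h)\sum_{n,m=0}^{N-1}w_{nm}\,f(y^n)\,\DM_m(g),
\end{equation}
with real coefficients $w_{nm}$ which do not depend on $\gamma$. This class also contains all tapered, discounted and two-sided windows. The next result shows that none of them removes the logarithm for a whole range of relaxation rates. The same rate is familiar from the estimation of analytic spectral densities \cite{Efr98}.

\begin{theorem}[Lower bound for bilinear estimators]\label{thm:lower}
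Consider Example~\ref{ex:free}. There are $c,h^*,T^*>0$ such that, for $h\leq h^*$, $T=Nh\geq T^*$ and every real matrix $(w_{nm})$,
\[
\sup_{1\leq\gamma\leq3}\bE\big\{|\mathcal B_\gamma-\Lin(f)|^2\big\}\geq c\,\frac{\log T}T .
\]
\end{theorem}

\begin{proof}
Suppose that the supremum is at most $\varepsilon^2$, with $0<\varepsilon<1$. For $\zeta\in\mathbb C$, set
\[
Q_{lm}(\zeta)=\sum_{l<n<N}w_{nm}\e^{-\zeta h(n-1-l)},\qquad\kappa(\zeta)=\chi(\zeta h)\frac{1-\e^{-2\zeta h}}{2\zeta h}.
\]
Choose $h^*\leq1/8$ so that $1/2\leq|\kappa|\leq2$ on the disc $|\zeta-2|\leq2$. We have
\[
\mathcal B_\gamma=\kappa(\gamma)\,h\sum_{l,m}Q_{lm}(\gamma)(X_1^l+X_2^l)X_1^m .
\]
Hence $\bE\mathcal B_\gamma=\mu(\gamma)$, where $\mu(\zeta)=\kappa(\zeta)h\sum_mQ_{mm}(\zeta)$ is an entire function, and $|\mu(\gamma)-1/\gamma|\leq\varepsilon$ on $[1,3]$. The variables $X_2^lX_1^m$ are orthonormal, and orthogonal to all functions of $X_1$. The variance bound at $\gamma=1$ therefore gives $h^2\sum_{l,m}Q_{lm}(1)^2\leq4\varepsilon^2$. By the Cauchy--Schwarz inequality, the numbers $t_k=h\sum_mQ_{m+k,m}(1)$ satisfy
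\[
h\sum_{k\geq0}t_k^2\leq4T\varepsilon^2 .
\]
Since $w_{nm}=Q_{n-1,m}(1)-\e^{-h}Q_{nm}(1)$ for $n\geq1$,
\[
\frac{\mu(\zeta)}{\kappa(\zeta)}=\sum_{k\geq1}(t_{k-1}-\e^{-h}t_k)\e^{-\zeta h(k-1)}=t_0+(\e^{-\zeta h}-\e^{-h})\sum_{k\geq1}t_k\e^{-\zeta h(k-1)} .
\]
Taking $\zeta=1$ shows that $|t_0|\leq4$. For $|\zeta-2|<2$, we have $|\e^{-\zeta h}-\e^{-h}|\leq3h$ and $h\sum_{k\geq0}\e^{-2kh\operatorname{Re}\zeta}\leq1/\operatorname{Re}\zeta$. Another Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mu}
|\mu(\zeta)|\leq8+12\,\varepsilon\sqrt{T/\operatorname{Re}\zeta}\,.
\end{equation}

Set $x=10^{-4}/(1+T\varepsilon^2)$ and $H(\zeta)=\frac45x\,(\mu(\zeta)-1/\zeta)$. By \eqref{eq:mu}, $x|\mu|\leq1/4$ on the disc $|\zeta-2|\leq2-x$. Therefore
\[
|H|\leq1\ \text{ on this disc},\qquad|H|\leq\varepsilon\ \text{ on }[1,3],\qquad|H(2x)|\geq\tfrac15 .
\]
In the slit disc $\{|\zeta-2|<3/2\}\setminus[1,3]$, the two-constants theorem \cite[Section~4.3]{Ransford} bounds $|H(\zeta)|$ by $\varepsilon^{\omega(\zeta)}$, where $\omega(\zeta)$ is the harmonic measure of the slit. Thus $|H|\leq\varepsilon^{\omega_0}$ on the circle $|\zeta-2|=5/4$, with an absolute constant $\omega_0>0$. Hadamard's three circles theorem, for the radii $5/4<2-2x<2-x$, then yields
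\[
\frac15\leq|H(2x)|\leq\varepsilon^{\omega_0\vartheta},\qquad
\vartheta=\frac{\log\big((2-x)/(2-2x)\big)}{\log\big(4(2-x)/5\big)}\geq\frac x2 .
\]
It follows that $1+T\varepsilon^2\geq c\log(1/\varepsilon)$. If $\varepsilon\leq T^{-1/4}$, this gives $T\varepsilon^2\geq c\log T$ for large $T$. Otherwise $T\varepsilon^2\geq\sqrt T$, and the same conclusion holds.
\end{proof}

\section{An unbiased estimator for Langevin dynamics}\label{sec:unbiased}

By Theorem~\ref{thm:lower}, a mean square error inversely proportional to the cost cannot be reached within the class \eqref{eq:bilinear}. We now reach it for the dynamics \eqref{eq:Langevin}. We choose a suitable weight in Section~\ref{sec:Milstein}, and estimate the effect of halving the timestep in Section~\ref{sec:step} and of increasing the integration time in Section~\ref{sec:time}. In Section~\ref{sec:final}, these corrections are summed by the randomization of \cite{McL11,RG15}. Throughout, $f$ and the components of $F$ belong to $\mS$, and all trajectories start from a fixed point $y_*\in\mY$.

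\subsection{Choice of the weight}\label{sec:Milstein}

For the scheme \eqref{eq:EE}, consider the iterated integral and its conditional expectation
\[
I_h^n=\int_{nh}^{(n+1)h}(W_t-W_{nh})\otimes dW_t,\qquad\bar I_h(G_h^n)=\bE\{I_h^n\,|\,G_h^n\}.
\]
Only $\bar I_h$ is used by the algorithm, and it is explicit. To see this, write $X=\Sigma_h^{-1/2}G_h^0=\int_0^hk(t)\,dW_t$, where $k(t)=\sigma_0\Sigma_h^{-1/2}\e^{(h-t)A}\iota$ has orthonormal rows in $L^2(0,h)$. Projecting the kernel of the double Wiener integral $I_h^0$ on these rows gives
\begin{equation}\label{eq:Ibar}
\bar I_h(G_h^0)_{ij}=\sum_{l,m=1}^{2D}\bigg(\int_0^h\!\!\int_0^tk_{li}(r)k_{mj}(t)\,dr\,dt\bigg)(X_lX_m-\delta_{lm}).
\end{equation}
The coefficients are bounded by $h$. With $(\nabla_pF)_{ij}=\partial_{p_i}F_j$, and $\Delta W$ given by \eqref{eq:DW} as a function of $G$, set
\begin{equation}\label{eq:xi}
\xi_h(y;G)=\sigma_0^{-1}F(y)^\T\Delta W+\nabla_pF(y):\bar I_h(G).
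\end{equation}
The second term vanishes when $F$ depends on $q$ only. For an integer $T\geq1$, let
\[
J(h,T)=\bE\bigg\{f(y^{T/h})\sum_{n<T/h}\xi_h(y^n;G_h^n)\bigg\}.
\]
The weight \eqref{eq:z} with $\alpha=1$, $a_r=F_r/\sigma_0^2$ and $g_r=p_r$ has increments $\sigma_0^{-2}F^\T G_p$. They differ from \eqref{eq:xi} by $\sigma_0^{-2}\gamma F^\T G_q+\nabla_pF:\bar I_h$, which is $\sqrt h$ times the increment of an admissible weight. By Proposition~\ref{prop:Langevin}, \eqref{eq:pointwise} and \eqref{eq:key1}, we obtain, for small $h$,
\begin{equation}\label{eq:consistency}
|J(h,T)-\Lin(f)|\leq C\big(\sqrt h+\e^{-\lambda T}\big).
\end{equation}

\subsection{Halving the timestep}\label{sec:step}

Two discretizations driven by the same noise may separate exponentially fast. As in \cite{FG19,FG20}, we avoid this by a change of measure. Here the coarse and the fine scheme share a single trajectory.

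Solve \eqref{eq:frozen} on $[0,T]$ with timestep $2h$, and record the solution on the finer grid: $y^n=y_{nh}$ for $n\leq N=T/h$. This only requires the vectors $G^n=G_h^n$, and the coarse noises are $G_{2h}^k=\e^{hA}G^{2k}+G^{2k+1}$. Define
\[
v^n=\frac{B(q^n)-B(q^{2\lfloor n/2\rfloor})}{\sigma_0},\qquad
\widetilde G^n=G^n-\sigma_0\int_0^h\e^{tA}\iota v^n\,dt,\qquad
R=\exp\sum_{n<N}\Big((v^n)^\T\Delta W^n-\frac h2|v^n|^2\Big).
\]
The fine weight, the coarse weight and a control variate are
\[
\widetilde z=\sum_{n<N}\xi_h(y^n;\widetilde G^n),\qquad
z=\sum_{k<N/2}\xi_{2h}(y^{2k};G_{2h}^k),\qquad
\Lambda=\sum_{k<N/2}\nabla_pF(y^{2k}):\Lambda_k,
\]
where
\[
\Lambda_k=\bar I_h(G^{2k})+\bar I_h(G^{2k+1})+\Delta W^{2k}\otimes\Delta W^{2k+1}-\bar I_{2h}(G_{2h}^k).
\]
Finally, set $\Delta^{\mathrm{step}}(h,T)=f(y^N)\,(R\widetilde z-z-\Lambda)$.

\begin{lemma}\label{lem:step}
The variable $\Delta^{\mathrm{step}}(h,T)$ is square integrable, with expectation $J(h,T)-J(2h,T)$. There is $c_0>0$ such that $\bE\{\Delta^{\mathrm{step}}(h,T)^2\}\leq Ch^2T^3$ whenever $h^2T\leq c_0$.
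\end{lemma}

\begin{proof}
Let $v_t=v^{\lfloor t/h\rfloor}$. This process is bounded and adapted, so $R$ has moments of all orders. So do the other factors, by \eqref{eq:p}. The trajectory solves \eqref{eq:frozen} with timestep $h$ and driving process $\widetilde W_t=W_t-\int_0^tv_r\,dr$, whose associated noises are the $\widetilde G^n$. Under the measure $R\,d\bP$, the process $\widetilde W$ is a Brownian motion. Thus $\bE\{f(y^N)R\widetilde z\}=J(h,T)$, while $\bE\{f(y^N)z\}=J(2h,T)$.

Since $I_{2h}^k=I_h^{2k}+I_h^{2k+1}+\Delta W^{2k}\otimes\Delta W^{2k+1}$, we have
\[
\Lambda_k=\bE\{I_{2h}^k\,|\,G^{2k},G^{2k+1}\}-\bE\{I_{2h}^k\,|\,G_{2h}^k\}.
\]
This has mean zero conditionally on all the coarse noises, and these noises determine $y^{2k}$ and $y^N$. Hence $\bE\{f(y^N)\Lambda\}=0$, which proves the first claim.

For the second claim, let $z'=\sum_{n<N}\xi_h(y^n;G^n)$ and write
\[
R\widetilde z-z-\Lambda=(z'-z-\Lambda)+(\widetilde z-z')+(R-1)\widetilde z .
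\]
We treat the three terms in turn, with $r\geq2$ arbitrary. The first one equals
\begin{multline*}
\sum_{k<N/2}\Big(\sigma_0^{-1}\big(F(y^{2k+1})-F(y^{2k})\big)-\nabla_pF(y^{2k})^\T\Delta W^{2k}\Big)^\T\Delta W^{2k+1}\\
+\sum_{k<N/2}\big(\nabla_pF(y^{2k+1})-\nabla_pF(y^{2k})\big):\bar I_h(G^{2k+1}).
\end{multline*}
The summands are martingale differences. Since $y^{2k+1}-y^{2k}-\sigma_0\iota\Delta W^{2k}$ is of order $h$ in every $L^r$, Taylor's formula shows that they are of order $h^{3/2}$ in every $L^r$. By \eqref{eq:Burkholder}, $\|z'-z-\Lambda\|_{L^r}\leq Ch\sqrt T$.

Next, $v^0=0$ and, for $n\geq1$,
\begin{equation}\label{eq:v}
|v^n|\leq C\int_{(n-1)h}^{nh}|p_t|\,dt,\qquad\text{so that}\quad\|v^n\|_{L^r}\leq Ch .
\end{equation}
Replacing $G^n$ by $\widetilde G^n$ shifts $\Delta W^n$ by $-hv^n$. It shifts $X$ in \eqref{eq:Ibar} by $-\int_0^hk(t)v^n\,dt$, a vector of norm at most $\sqrt h\,|v^n|$. Each term of $\widetilde z-z'$ is therefore of order $h^2$ in every $L^r$. Hence $\|\widetilde z-z'\|_{L^r}\leq ChT$. Since $\|z'\|_{L^r}\leq C\sqrt T$ by \eqref{eq:Burkholder}, we also get $\|\widetilde z\|_{L^r}\leq CT$.

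Finally, let $R_t$ be the exponential martingale of $\int_0^tv^\T dW$, so that $R=R_T$. By \eqref{eq:v}, $\int_0^T|v_t|^2dt\leq Ch^2\int_0^T|p_t|^2dt$. The Cauchy--Schwarz and Jensen inequalities give, for $t\leq T$,
\[
\big(\bE R_t^8\big)^2\leq\bE\exp\Big(120\int_0^T|v_r|^2dr\Big)\leq\frac1T\int_0^T\bE\exp\big(Ch^2T|p_r|^2\big)\,dr .
\]
By \eqref{eq:p}, the right hand side is bounded when $h^2T\leq c_0$, for $c_0$ small enough. Since $R-1=\int_0^TR_tv_t^\T dW_t$, the Burkholder inequality yields
\[
\|R-1\|_{L^4}^2\leq C\int_0^T\|R_t\|_{L^8}^2\|v_t\|_{L^8}^2\,dt\leq Ch^2T .
\]
As $\|f(y^N)\|_{L^8}\leq C$, H\"older's inequality gives $\|\Delta^{\mathrm{step}}(h,T)\|_{L^2}\leq ChT^{3/2}$.
\end{proof}

\subsection{Increasing the integration time}\label{sec:time}

Let $2\leq T<T'$ be even integers. We use three copies $Y,Y',Y''$ of the chain \eqref{eq:EE}, indexed by physical time. They start from $y_*$ at the times $-T'$, $-T$ and $-T/2$ respectively, and stop at time $0$.
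\begin{itemize}
\item On $[-T,-T/2]$, the chains $Y$ and $Y'$ are coupled as in Lemma~\ref{lem:coupling}.
\item On $[-T/2,0]$, the chains $Y$ and $Y''$ are coupled as in Lemma~\ref{lem:coupling}. The chain $Y'$ copies $Y$, with the same noises, if $Y'_{-T/2}=Y_{-T/2}$. Otherwise it evolves independently.
\end{itemize}
Let $Z_t$ and $Z'_t$ be the sums of the increments \eqref{eq:xi} along $Y$ and $Y'$, from their starting times up to time $t$. The noises are recovered from the lifted trajectories by \eqref{eq:EE}. Set
\[
\Delta^{\mathrm{time}}(h,T,T')=f(Y_0)Z_0-f(Y_0')Z_0'-f(Y_0'')\big(Z_{-T/2}-Z'_{-T/2}\big).
\]
The third chain is needed because the weights of $Y$ and $Y'$ still differ after these chains have met. Two couplings, one for the invariant measure and one for the Poisson equation, are also used in \cite{WR26}.

\begin{lemma}\label{lem:time}
The expectation of $\Delta^{\mathrm{time}}(h,T,T')$ is $J(h,T')-J(h,T)$. Its second moment is at most $CT'\e^{-\lambda T}$, and its expected cost is at most $CT'/h$.
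\end{lemma}

\begin{proof}
Each of the three chains has the law of \eqref{eq:EE}. For $Y''$, this holds conditionally on everything simulated before time $-T/2$. So $f(Y_0'')$ is independent of the centered variable $Z_{-T/2}-Z'_{-T/2}$, which gives the expectation.

On the event $E=\{Y_{-T/2}=Y'_{-T/2},\ Y_0=Y_0''\}$, we have $Y_0=Y_0'=Y_0''$ and $Z_0-Z_0'=Z_{-T/2}-Z'_{-T/2}$. Hence $\Delta^{\mathrm{time}}=0$ on $E$. By \eqref{eq:coupling} and \eqref{eq:p}, $\bP(E^c)\leq C\e^{-\lambda T/2}$. By \eqref{eq:Burkholder}, all the weights are bounded in $L^8$ by $C\sqrt{T'}$. Therefore
\[
\bE\{(\Delta^{\mathrm{time}})^2\}\leq\|\Delta^{\mathrm{time}}\|_{L^4}^2\,\bP(E^c)^{1/2}\leq CT'\e^{-\lambda T/4}.
\]
The bound on the cost follows from Lemma~\ref{lem:coupling}.
\end{proof}

\subsection{The unbiased estimator}\label{sec:final}

Let $h_\ell=2^{-\ell}$ and $T_\ell=2(\ell+1)^2$. Because $T_\ell$ grows faster than linearly, the algorithm will not need the value of $\lambda$. Let $\Delta_0$ be the product whose expectation defines $J(h_0,T_0)$, and, for $\ell\geq1$,
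\[
\Delta_\ell=\Delta^{\mathrm{step}}(h_\ell,T_{\ell-1})+\Delta^{\mathrm{time}}(h_\ell,T_{\ell-1},T_\ell).
\]
Draw an independent level $\mathsf L\geq0$ with $\bP(\mathsf L=\ell)=\omega_\ell=2\cdot3^{-\ell-1}$, simulate that level only, and return
\[
\mathcal U(f)=\Delta_{\mathsf L}/\omega_{\mathsf L}.
\]

\begin{theorem}[Unbiased MP estimator]\label{thm:unbiased}
Consider the Langevin dynamics \eqref{eq:Langevin} with any $B\in C^\infty(\mathbb T^D,\R^D)$, any symmetric positive definite $M$ and any $\gamma,\beta>0$. Let $f$ and the components of $F(q,p)$ belong to $\mS$. Then
\[
\bE\,\mathcal U(f)=\Lin(f),\qquad\bE\{\mathcal U(f)^2\}<\infty,
\]
and the expected number of timesteps needed to sample $\mathcal U(f)$ is finite. Consequently, averaging independent copies gives a root mean square error at most $\varepsilon\in(0,1)$ at an expected cost at most $C\varepsilon^{-2}$.
\end{theorem}

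\begin{proof}
The condition $h_\ell^2T_{\ell-1}\leq c_0$ holds for all but finitely many $\ell$. Lemmas~\ref{lem:step} and~\ref{lem:time} therefore give
\[
\bE\Delta_\ell^2\leq C(\ell+1)^64^{-\ell}+C(\ell+1)^2\e^{-2\lambda\ell^2}\leq C(\ell+1)^64^{-\ell}.
\]
Hence $\bE\{\mathcal U(f)^2\}=\sum_\ell\bE\Delta_\ell^2/\omega_\ell\leq C\sum_\ell(\ell+1)^6(3/4)^\ell<\infty$. In particular, $\mathcal U(f)$ is integrable. By the same lemmas, $\bE\Delta_\ell=J(h_\ell,T_\ell)-J(h_{\ell-1},T_{\ell-1})$ for $\ell\geq1$. With \eqref{eq:consistency},
\[
\bE\,\mathcal U(f)=\sum_{\ell\geq0}\bE\Delta_\ell=\lim_{\ell\to\infty}J(h_\ell,T_\ell)=\Lin(f).
\]
Finally, the expected cost is at most $C\sum_\ell\omega_\ell T_\ell/h_\ell\leq C\sum_\ell(\ell+1)^2(2/3)^\ell<\infty$.
\end{proof}

\begin{remark}
This section uses the boundedness of the force and the fact that the noise is additive. Unlike Theorems~\ref{thm:bias}, \ref{thm:variance} and~\ref{thm:window}, Theorem~\ref{thm:unbiased} is not claimed under Assumptions~\ref{ass:dyn} and~\ref{ass:scheme} alone.
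\end{remark}

\appendix

\section{Moment and ergodicity estimates}\label{app:estimates}

For martingale differences $d_l$ and $r\geq2$, the Burkholder and Minkowski inequalities give
\begin{equation}\label{eq:Burkholder}
\Big\|\sum_ld_l\Big\|_{L^r}^2\leq C_r\sum_l\|d_l\|_{L^r}^2 .
\end{equation}

\begin{lemma}\label{lem:moments}
Suppose that Assumption~\ref{ass:scheme} holds.
\begin{itemize}
\item[(i)] Let $\xi^l$ be the increments of an admissible weight $z$, and let $\theta_l$ be real numbers. Then $\|\sum_l\theta_l\xi^l\|_{L^4}\leq C(h\sum_l\theta_l^2)^{1/2}$. In particular, $\|z^n-z^m\|_{L^4}\leq C\sqrt{(n-m)h}$ for $m\leq n$.
\item[(ii)] Let $\|\phi\|_s\leq C$ and $\pi_h(\phi)=0$. Then $\widehat\phi_h=h\sum_{n\geq0}P_h^n\phi$ satisfies $\|\widehat\phi_h\|_s\leq C$. For $m\leq n$, the variable
\[
d_{m,n}=\widehat\phi_h(y^n)-\widehat\phi_h(y^m)+h\sum_{m\leq l<n}\phi(y^l)
\]
has mean zero given $\mF^m$, and $\|d_{m,n}\|_{L^4}\leq C$ if $n-m\leq\lceil1/h\rceil$. For all $m\leq n$,
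\[
\Big\|h\sum_{m\leq l<n}\phi(y^l)\Big\|_{L^4}\leq C\sqrt{1+(n-m)h}.
\]
\end{itemize}
If $y^0=y$ is deterministic, the $L^4$ bounds hold with $C\Psi_{s'}(y)$ in place of $C$, for some $s'$ and some $C$ independent of $y$.
\end{lemma}

\begin{proof}
By \eqref{eq:admissible} and \eqref{eq:moments}, $\|\xi^l\|_{L^4}\leq C\sqrt h$, so (i) follows from \eqref{eq:Burkholder}. In (ii), the bound on $\widehat\phi_h$ follows from \eqref{eq:ergodic}, and the martingale property from $(I-P_h)\widehat\phi_h=h\phi$. When $(n-m)h\leq2$, the triangle inequality and \eqref{eq:moments} bound $d_{m,n}$. In general, split $[m,n)$ into at most $1+(n-m)h$ blocks of at most $\lceil1/h\rceil$ steps, and apply \eqref{eq:Burkholder}. The initial law enters only through \eqref{eq:moments}, which gives the last statement.
\end{proof}

The next lemma is a form of Harris' theorem. Its proof is that of Hairer and Mattingly \cite{HM11}, written for a prescribed coupling.

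\begin{lemma}\label{lem:Harris}
Let $Q$ be a Markov kernel on $\mY$ such that $Q\Psi_s\leq\theta\Psi_s+C_0$, with $0<\theta<1$. Let $(y_k,y_k')$ be a Markovian coupling of two $Q$-chains which stay together once they meet, and set $\Sigma_k=\Psi_s(y_k)+\Psi_s(y_k')$. Suppose that the chains meet in one step with probability at least $\epsilon>0$ whenever $\Sigma_0\leq R_0=4C_0/(1-\theta)$. Then
\[
\bE\{\mathbf 1_{y_k\neq y_k'}\Sigma_k\}\leq C\e^{-\lambda k}\Sigma_0 .
\]
Moreover, $Q$ has a unique invariant probability measure $\pi_Q$, with $\pi_Q(\Psi_s)\leq C_0/(1-\theta)$, and $\|Q^k\phi-\pi_Q(\phi)\|_s\leq C\e^{-\lambda k}\|\phi\|_s$. The constants depend only on $\theta$, $C_0$ and $\epsilon$.
\end{lemma}

\begin{proof}
Let $\kappa=\epsilon/(4C_0)$ and $d_k=\mathbf 1_{y_k\neq y_k'}(1+\kappa\Sigma_k)$, and assume that $y_0\neq y_0'$. If $\Sigma_0\leq R_0$, then
\[
\bE d_1\leq1-\epsilon+\kappa(\theta\Sigma_0+2C_0)\leq\max(1-\epsilon/2,\theta)\,d_0 .
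\]
If $\Sigma_0>R_0$, then, with $\theta'=(1+\theta)/2$,
\[
\bE d_1\leq1+\kappa\theta'\Sigma_0\leq\frac{1+\kappa\theta'R_0}{1+\kappa R_0}\,d_0 .
\]
Iterating proves the first claim. It implies that $|Q^k\phi(y)-Q^k\phi(y')|\leq C\e^{-\lambda k}\|\phi\|_s(\Psi_s(y)+\Psi_s(y'))$. Integrating in $y'$ against $Q(y,\cdot)$ shows that $Q^k(y,\cdot)$ converges geometrically in the total variation norm weighted by $\Psi_s$. The limit is invariant and does not depend on $y$, which gives the other claims.
\end{proof}

\section{Ergodic schemes of arbitrary order for Langevin dynamics}\label{app:schemes}

We prove Proposition~\ref{prop:allorders}. The scheme is a truncated Hermite expansion of the transition density, in the spirit of \cite{AS02}. Its purpose is to show that Assumption~\ref{ass:scheme} can be met at every order, not to be efficient.

\smallskip\noindent\emph{Construction.}
Let $\mathcal N$ be the standard Gaussian measure on $\R^{2D}$, and let $\|\cdot\|$ be the norm of $L^2(\mathcal N)$. Start \eqref{eq:Langevin} from $y$, lifted so that $q\in[0,1)^D$, and set $X^*=\Sigma_h^{-1/2}(y_h-\e^{hA}y)$. If $B=0$, then $X^*\sim\mathcal N$. In general, $X^*$ has a density $\varrho^*$ with respect to $\mathcal N$, which is a conditional expectation of the Girsanov weight. Therefore
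\[
\|\varrho^*-1\|^2\leq r_h^2:=\exp\big(h\sup|B|^2/\sigma_0^2\big)-1\leq Ch .
\]
Let $H_{\mathbf k}$, for $1\leq|\mathbf k|\leq2\alpha+1$, be the orthonormal Hermite polynomials. The vector with entries $m_{\mathbf k}^*=\bE H_{\mathbf k}(X^*)$ has Euclidean norm at most $r_h$. We can write $m_{\mathbf k}^*=(\e^{h\mL}\psi_{\mathbf k})(y)$, where $\psi_{\mathbf k}=H_{\mathbf k}(\Sigma_h^{-1/2}(\,\cdot-\e^{hA}y))$ is a polynomial whose coefficients are $\mO(h^{-3(2\alpha+1)/2})$ as functions of $y$.

Replace $\e^{h\mL}$ by its Taylor polynomial of degree $4\alpha+2$, and project the resulting vector on the ball of radius $r_h$. Since the projection does not increase the distance to $m^*$, this gives a computable vector $m$ with $|m|\leq r_h$ and $m-m^*=\mO(h^{\alpha+1})$. Set
\[
\varpi=\sum_{\mathbf k}m_{\mathbf k}H_{\mathbf k},\qquad
\bar\varpi=\max\big(-\tfrac12,\min(\varpi,\tfrac12)\big),\qquad
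\varrho=\frac{1+\bar\varpi}{1+\mathcal N(\bar\varpi)}\in\big[\tfrac13,3\big].
\]
The scheme is $y^1=\e^{hA}y+\Sigma_h^{1/2}X$ with $X\sim\varrho\,\mathcal N$. It is sampled by drawing $X\sim\mathcal N$ and accepting with probability $\frac23(1+\bar\varpi(X))\geq\frac13$.

\smallskip\noindent\emph{Weak order.}
Each $L^r(\mathcal N)$ norm of $\varpi$ is at most $C_r\sqrt h$, and $|\varpi-\bar\varpi|\leq|2\varpi|^{2\alpha+2}$. Since $\mathcal N(\varpi)=0$, we obtain, uniformly in $y$,
\begin{equation}\label{eq:rho}
\|\varrho-1-\varpi\|\leq Ch^{\alpha+1},\qquad\|\varrho-1\|^2\leq Ch .
\end{equation}
The Hermite coefficients of $\varrho-\varrho^*$ of degree at most $2\alpha+1$ are thus $\mO(h^{\alpha+1})$, and $\|\varrho-\varrho^*\|\leq C$. For $\phi\in\mS$, Taylor's formula writes $X\mapsto\phi(\e^{hA}y+\Sigma_h^{1/2}X)$ as a polynomial of degree $2\alpha+1$ with norm $\mO(1)$, plus a remainder with norm $\mO(h^{\alpha+1})$. Hence $P_h\phi=\e^{h\mL}\phi+\mO(h^{\alpha+1})$, which gives \eqref{eq:order}.

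\smallskip\noindent\emph{Ergodicity.}
By \eqref{eq:rho}, $\mathcal N(\varrho^2)\leq1+Ch$ and $\mathcal N(1/\varrho)=1+\mathcal N((\varrho-1)^2/\varrho)\leq1+Ch$. Let $K=\lceil1/h\rceil$. The law of $(y^1,\dots,y^K)$ has a density $R$ with respect to the law $\bP_0$ of the exact dynamics with $B=0$. This density is a product of $K$ factors $\varrho$, and successive conditionings give $\bE_0R^2+\bE_0R^{-1}\leq C$.

Under $\bP_0$, the vector $p^n-\e^{-\gamma nhM^{-1}}p^0$ is a centered Gaussian with bounded covariance. By the Cauchy--Schwarz inequality, its moments are also bounded for the scheme when $n\leq K$. Therefore $P_h^n\Psi_s\leq C\Psi_s$ for $n\leq K$, and $P_h^K\Psi_s\leq\theta\Psi_s+C_0$ with $\theta<1$, uniformly in $h$.

Let $\nu_0$ be the uniform probability measure on $\mathbb T^D\times\{|p|\leq1\}$. Since $1\leq Kh\leq2$, the law of $y^K$ under $\bP_0$ is bounded below by $c\nu_0$, uniformly for $y^0=y$ in a compact set. For every measurable set $E$, the Cauchy--Schwarz inequality gives
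\[
P_h^K(y,E)\geq\frac{\bP_0(y^K\in E)^2}{\bE_0R^{-1}}\geq c\,\nu_0(E)^2 .
\]
So $P_h^K(y,E)+P_h^K(y',E^c)\geq c/2$ for $y,y'$ in this compact set, and a maximal coupling of $Q=P_h^K$ satisfies the hypotheses of Lemma~\ref{lem:Harris} uniformly in $h$. By uniqueness, the invariant measure of $Q$ is invariant for $P_h$. Together with the bound $P_h^n\Psi_s\leq C\Psi_s$ for $n\leq K$, this proves \eqref{eq:ergodic}.\qed

\end{document}
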